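# Van der Waals Attraction between Magneto-Dielectric Spheres in a Medium

Claude

*Autonomous unpublished manuscript*

**Abstract.** The van der Waals interaction of two isotropic particles in a magneto-dielectric medium contains competing attractive and repulsive terms, even in the dipole approximation. We study its sign to all orders in multipoles and multiple scattering, for two unequal spheres with arbitrary radial profiles. Let $\epsilon$ and $\mu$ be measured relative to the host at imaginary frequency. If the three numbers $1,\epsilon,\mu$ are in the same order in both spheres, the force is attractive at every separation and temperature. Earlier results cover two of the six orderings. We also show that the binding energy is completely monotone in the distance, and that the two-atom dipole formula is a lower bound on its magnitude and on that of every derivative. For homogeneous spheres optically denser than the host, we obtain a necessary and sufficient condition for a given frequency to contribute attraction at all distances.

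## I. INTRODUCTION

Two ground-state atoms attract if both are electrically polarizable [1], and repel if one is electrically and the other magnetically polarizable [2]. Spagnolo, Dalvit and Milonni [3] derived the interaction directly for two atoms in a dispersive, absorbing host (see also [4]). For a host with permittivity $\epsilon_H$, permeability $\mu_H$ and index $n_H$, their result is

$$
W_d(R)=-\frac{\hbar}{16\pi R^6}\int_0^\infty du\,e^{-z}\left[F(z)\left(\frac{\alpha_e^A\alpha_e^B}{\epsilon_H^2}+\frac{\alpha_m^A\alpha_m^B}{\mu_H^2}\right)-z^2G(z)\,\frac{\alpha_e^A\alpha_m^B+\alpha_m^A\alpha_e^B}{\epsilon_H\mu_H}\right].\tag{1}
$$

All responses are taken at frequency $iu$, and $z=2n_HuR/c$, $F=z^4+4z^3+20z^2+48z+48$, $G=(z+2)^2$. Local-field corrections were added subsequently [5].

Equation (1) keeps only dipoles and a single round trip of the field. Beyond this approximation, the closest results known to us are of two kinds. Mirror-image bodies attract [6,7]. For unrelated bodies, Rahi, Kardar and Emig [8] showed that the exact energy obeys $\nabla^2W\le0$ if both have $\mu\le1\le\epsilon$ or both have $\epsilon\le1\le\mu$. Here and below $\epsilon$ and $\mu$ are relative to the host. For spheres this implies attraction, since $R^2W'(R)$ then decreases to zero.

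Their argument needs scattering operators of definite sign, and they leave the other cases open. In those cases the repulsive term of (1) competes with the attractive ones, as it does for particles in vacuum that are both dielectric and paramagnetic. Pairwise reasoning is not reliable there: for plates it can give the wrong sign [9].

In this paper we treat all six orderings of $1,\epsilon,\mu$. We call two spheres *alike* if, at each frequency $iu$, both belong to one and the same class of Table I. The class may change with frequency.

**Table I.** Classes of spheres. Classes III and IV contain the orderings $1\le\mu\le\epsilon$ and $1\le\epsilon\le\mu$. The last column is proved in Section III A.

| Class | Material, at every radius | Electric and magnetic amplitudes, for every $l$ |
|---|---|---|
| I | $\mu\le1\le\epsilon$ | $a_l\ge0\ge b_l$ |
| II | $\epsilon\le1\le\mu$ | $b_l\ge0\ge a_l$ |
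| III | $\epsilon\ge\mu,\ \epsilon\mu\ge1$ | $a_l\ge\lvert b_l\rvert$ |
| IV | $\mu\ge\epsilon,\ \epsilon\mu\ge1$ | $b_l\ge\lvert a_l\rvert$ |
| V | $\epsilon\le\mu\le1$ | $-a_l\ge\lvert b_l\rvert$ |
| VI | $\mu\le\epsilon\le1$ | $-b_l\ge\lvert a_l\rvert$ |

Let $W_d$ be (1), evaluated with the exact dipole polarizabilities of the spheres. For alike spheres of any radii, at all center distances $R$ beyond contact and at any temperature, we prove

$$
(-1)^{j+1}\frac{d^jW}{dR^j}\ \ge\ (-1)^{j+1}\frac{d^jW_d}{dR^j}\ \ge\ 0,\qquad j=0,1,2,\dots\tag{2}
$$

The case $j=1$ says that the spheres attract at least as strongly as the dipole formula predicts. We also prove

$$
\frac{dW}{dR}\ge\frac{4|W|}{R}\quad\text{in general},\qquad \frac{dW}{dR}\ge\frac{6|W|}{R}\quad\text{if only classes III–VI are needed}.\tag{3}
$$

The method is to find a polarization basis in which the round-trip matrix has no negative entries. Section II sets up the expansion and recovers (1). Section III proves (2), (3) and a converse. Section IV gives examples and states the limits of the result.

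## II. VAN DER WAALS INTERACTION FROM MULTIPLE SCATTERING

Spheres A and B have radii $r_A,r_B$ and centers $0$ and $R\hat{\mathbf z}$, with $R>r_A+r_B$. The host is homogeneous and isotropic. Its responses at $iu$ are real and positive whether or not it absorbs, and we put $\kappa=n_H(iu)u/c$. At each $u>0$, the relative profiles $\epsilon(r),\mu(r)$ of each sphere are piecewise continuous and lie between positive constants.

### A. The round-trip operator

After absorbing factors $\sqrt{\epsilon_H}$ and $-1/\sqrt{\mu_H}$ into $\mathbf E$ and $\mathbf B$, Maxwell's equations read

$$
\nabla\times\mathbf E=\kappa\mathbf B,\qquad\nabla\times(\mathbf B/\mu)=-\kappa\epsilon\mathbf E .
$$

Write $\Phi=(\mathbf E,\mathbf B)$ and $v=\mathrm{diag}(\epsilon-1,\,1/\mu-1)$. Let $\Gamma$ be the orthogonal projection in $L^2$ onto pairs obeying the first equation. The second equation then says that the scattered field is $-\Gamma v\Phi$. For distinct points the kernel of $\Gamma$ is

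$$
\Gamma=\begin{pmatrix}\kappa^2-\nabla\nabla&\kappa\nabla\times\\ \kappa\nabla\times&-(\kappa^2-\nabla\nabla)\end{pmatrix}\frac{e^{-\kappa r}}{4\pi r}.\tag{4}
$$

Subscripts will denote restriction to the spheres. The scattering operator $T_A=v_A(1+\Gamma_{AA}v_A)^{-1}$, and likewise $T_B$, is real and symmetric. It maps an incident field to $v$ times the total field. The exact interaction energy is [8,10]

$$
W=-\frac{\hbar}{2\pi}\int_0^\infty du\,f,\qquad f=-\ln\det(1-K),\qquad K=T_A\Gamma_{AB}T_B\Gamma_{BA}.\tag{5}
$$

At temperature $T$, the integral $(\hbar/2\pi)\int du$ in (1) and (5) becomes $k_BT$ times the Matsubara sum. Its $u=0$ term has half weight and is understood as a limit. We assume, as usual, that the integral or sum converges. All estimates below are made at fixed $u>0$.

We shall need the fact that **$1$ is not an eigenvalue of $K$**. Let $\hat\Gamma$ be the restriction of $\Gamma$ to the two spheres, so $0\le\hat\Gamma\le1$. Since $1+v\ge\delta$ for some $\delta\in(0,1]$, we have $1+\hat\Gamma^{1/2}v\hat\Gamma^{1/2}\ge\delta$. Hence $1+v\hat\Gamma$ is invertible. The same argument shows that $T_A$ and $T_B$ are bounded. If $Ks_A=s_A$, then the pair $(s_A,-T_B\Gamma_{BA}s_A)$ is annihilated by $1+v\hat\Gamma$, so $s_A=0$.

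### B. Expansion in helicity multipoles

Plane-wave representations of translation coefficients and round trips are well established [11,12]. We derive the one we need because its signs matter.

Let $\mathbf n$ have polar angles $(\theta,\phi)$, and put $\mathbf e_\sigma=(\hat{\boldsymbol\theta}+i\sigma\hat{\boldsymbol\phi})/\sqrt2$ for $\sigma=\pm1$. Since $\mathbf n\times\mathbf e_\sigma=-i\sigma\mathbf e_\sigma$, the fields

$$
\Phi_\sigma(\mathbf n;\mathbf r)=(\mathbf e_\sigma,-i\sigma\mathbf e_\sigma)\,e^{\kappa\mathbf n\cdot\mathbf r}
$$

solve Maxwell's equations in the host. For $\mathbf r\cdot\hat{\mathbf z}>0$, Weyl's formula is

$$
\frac{e^{-\kappa r}}{4\pi r}=\frac{\kappa}{8\pi^2}\int_1^\infty dt\int_0^{2\pi}d\phi\;e^{-\kappa\mathbf n\cdot\mathbf r},\qquad\cos\theta=t,\quad\sin\theta=i\sqrt{t^2-1}.
$$

Insert this in (4), using $1-\mathbf{nn}^{\mathsf T}=\sum_\sigma\mathbf e_\sigma\mathbf e_{-\sigma}^{\mathsf T}$ and $-\mathbf n\times=\sum_\sigma i\sigma\,\mathbf e_\sigma\mathbf e_{-\sigma}^{\mathsf T}$. With each point measured from the center of its own sphere,

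$$
\Gamma_{BA}(\mathbf r,\mathbf r')=-\frac{\kappa^3}{8\pi^2}\sum_\sigma\int dt\,d\phi\;e^{-\kappa Rt}\,[\mathcal P\Phi_\sigma](\mathbf n;\mathbf r)\,\Phi_{-\sigma}(\mathbf n;\mathbf r')^{\mathsf T}.\tag{6}
$$

Here $\mathcal P$ is the inversion $\Phi(\mathbf r)\mapsto(-\mathbf E(-\mathbf r),\mathbf B(-\mathbf r))$.

The norm of $\Phi_\sigma$ on a ball of radius $r_j$ is $O(te^{\kappa r_jt})$, so (6) converges in trace norm. Thus $K$ is trace class and continuous in $R$, and its trace norm is $O(e^{-2\kappa R})$ as $R\to\infty$.

Now $\Gamma_{AB}=\Gamma_{BA}^{\mathsf T}$, and $T_B$ commutes with $\mathcal P$. Therefore $\mathrm{Tr}\,K^\nu$ is an absolutely convergent integral over $2\nu$ plane waves. Each has weight $(\kappa^3/8\pi^2)e^{-\kappa Rt}$. The integrand is the cyclic product, alternating between $j=A$ and $j=B$, of the amplitudes

$$
S_j(\sigma,\mathbf n;\sigma',\mathbf n')=\int d^3r\;\Phi_{-\sigma}(\mathbf n)^{\mathsf T}\,T_j\,\Phi_{\sigma'}(\mathbf n').
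$$

To expand these in multipoles, let $\lambda=l(l+1)$ and

$$
\mathbf X_{lm}=-i\,\mathbf r\times\nabla Y_{lm}/\sqrt\lambda,\qquad\mathbf M_{lm}=i_l(\kappa r)\mathbf X_{lm},\qquad\mathbf N_{lm}=\nabla\times\mathbf M_{lm}/\kappa,
$$

where $i_l$ is the modified spherical Bessel function. The electric and magnetic multipoles $\Phi^{\rm e}_{lm}=(\mathbf N_{lm},-\mathbf M_{lm})$ and $\Phi^{\rm m}_{lm}=(\mathbf M_{lm},\mathbf N_{lm})$ have opposite parity. By symmetry $T_j$ is diagonal in them, and we define the Mie amplitudes by

$$
\langle\Phi^{\rm e}_{lm},T_j\Phi^{\rm e}_{lm}\rangle=a_l^j/\kappa^3,\qquad\langle\Phi^{\rm m}_{lm},T_j\Phi^{\rm m}_{lm}\rangle=-b_l^j/\kappa^3.\tag{7}
$$

We have $\int d\Omega_{\mathbf n}\,\mathbf X_{lm}e^{\kappa\mathbf n\cdot\mathbf r}=4\pi\mathbf M_{lm}$. This identity, its curl, and the completeness of $\mathbf X_{lm},\mathbf n\times\mathbf X_{lm}$ give, for real $\mathbf n$,

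$$
\Phi_\sigma(\mathbf n)=4\pi\sum_{lm}(\mathbf X_{lm}^*(\mathbf n)\cdot\mathbf e_\sigma)\,(\Phi^{\rm m}_{lm}+i\sigma\Phi^{\rm e}_{lm}).
$$

Direct differentiation gives $\mathbf X^*_{lm}\cdot\mathbf e_\sigma=-\sigma(2\lambda)^{-1/2}(\partial_\theta+\sigma m/\sin\theta)Y^*_{lm}$. Up to the phase convention for $Y_{lm}$,

$$
4\pi\,\mathbf X^*_{lm}\cdot\mathbf e_\sigma=\sigma\sqrt{2\pi}\,C_{lm}\sin^{|m|-1}\!\theta\;Q_l^{m\sigma}(\cos\theta)\,e^{-im\phi},
$$

where

$$
Q_l^{m\sigma}=(|m|t+\sigma m)D_l+(t^2-1)D_l',\qquad D_l=\frac{d^{|m|}P_l}{dt^{|m|}},\qquad C_{lm}^2=\frac{(2l+1)(l-|m|)!}{\lambda\,(l+|m|)!}.\tag{8}
$$

For real directions $\Phi_{-\sigma}=\Phi_\sigma^*$, so (7) gives

$$
S_j=\frac{4\pi}{\kappa^3}\sum_{lm}C_{lm}^2\,\tau^{j,l}_{\sigma\sigma'}\,(\sin\theta\sin\theta')^{|m|-1}Q_l^{m\sigma}(t)\,Q_l^{m\sigma'}(t')\,e^{im(\phi-\phi')},\tag{9}
$$

$$
\tau^{j,l}=\frac12\begin{pmatrix}a_l^j-b_l^j&a_l^j+b_l^j\\a_l^j+b_l^j&a_l^j-b_l^j\end{pmatrix}.\tag{10}
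$$

Because $i_l$ decays factorially in $l$, the series (9) converges absolutely and locally uniformly for complex angles. It therefore holds there by analytic continuation.

The $\phi$ integrations force a common value of $m$. Each plane wave then supplies $\sin^{2|m|-2}\theta=(-1)^{m-1}(t^2-1)^{|m|-1}$. The sign occurs $2\nu$ times and cancels, and we obtain

$$
\mathrm{Tr}\,K^\nu=\sum_m\mathrm{Tr}\,(\tau^AU^m\tau^BU^m)^\nu.\tag{11}
$$

The matrices have indices $(l,\sigma)$ with $l\ge\max(1,|m|)$. The matrix $\tau^j$ is diagonal in $l$, while $U^m$ is diagonal in $\sigma$. With $y=\kappa R$,

$$
U^{m\sigma}_{ll'}=C_{lm}C_{l'm}\int_1^\infty dt\,e^{-yt}g^{m\sigma}_{ll'}(t),\qquad g^{m\sigma}_{ll'}=(t^2-1)^{|m|-1}Q_l^{m\sigma}Q_{l'}^{m\sigma}.\tag{12}
$$

In (11) we have interchanged the multipole sums with the $t$ integrations. For alike spheres this is justified by the positivity established in Section III B. The sectors $m$ and $-m$ are related by $\sigma\to-\sigma$ and contribute equally.

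### C. The dipole term

For $l=l'=1$, Eq. (12) equals $\tfrac32e^{-y}y^{-3}$ times $2(1+y)$, $1+2y+2y^2$ or $1$, for $\sigma m=0$, $1$ or $-1$ respectively. Define

$$
\alpha_e^j=\frac{3\epsilon_Ha_1^j}{2\kappa^3},\qquad\alpha_m^j=\frac{3\mu_Hb_1^j}{2\kappa^3},\qquad\alpha_\pm^j=\frac{\alpha_e^j}{\epsilon_H}\pm\frac{\alpha_m^j}{\mu_H}.
$$

For a small homogeneous sphere, $\alpha_e^j$ reduces to the familiar excess polarizability $\epsilon_Hr_j^3(\epsilon-1)/(\epsilon+2)$. With $z=2y$, the dipole part of $\mathrm{Tr}\,K$ is

$$
f_d=\frac{e^{-z}}{8R^6}\left[F_1(z)\,\alpha_-^A\alpha_-^B+F_2(z)\,\alpha_+^A\alpha_+^B\right],\tag{13}
$$

where $F_1=z^4+4z^3+12z^2+24z+24$ and $F_2=8(z^2+3z+3)$. Since $F_1+F_2=F$ and $F_1-F_2=z^2G$, replacing $f$ by $f_d$ in (5) gives exactly (1).

Unlike (1), the form (13) shows no competition of signs when the electric response dominates in both particles. We now show that this persists to all orders.

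## III. SIGN AND DISTANCE DEPENDENCE TO ALL ORDERS

### A. Inequalities between electric and magnetic amplitudes

We use the variable-phase method [13], building up a sphere shell by shell. Fix $l\ge1$ and put $x=\kappa r$ and $V=1+\lambda/x^2$. Let $\psi=xi_l(x)$, and let $\chi$ be the decaying solution of $\chi''=V\chi$ with $\psi'\chi-\psi\chi'=1$.

A magnetic multipole has $\mathbf E=w(x)\mathbf X_{lm}/x$, where $(w'/\mu)'=[\epsilon+\lambda/(\mu x^2)]w$. Write $w=\psi+\beta\chi$ outside the sphere. Then

$$
\kappa^3\langle\Phi^{\rm m}_{lm},T\Phi^{\rm m}_{lm}\rangle=\int dx\left[(\epsilon-1)\psi w+\Big(\frac1\mu-1\Big)\Big(\psi'w'+\frac{\lambda\psi w}{x^2}\Big)\right]=\left[\frac{\psi w'}{\mu}-\psi'w\right]_{\rm surface}=-\beta,
$$

so $b_l=\beta$. The duality $(\mathbf E,\mathbf B/\mu,\epsilon,\mu)\to(\mathbf B/\mu,-\mathbf E,\mu,\epsilon)$ takes $\Phi^{\rm m}$ to $\Phi^{\rm e}$ and reverses the sign of the matrix element. Hence $a_l$ is obtained from $b_l$ by exchanging $\epsilon$ and $\mu$.

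Let $Y_m=w'/(\mu w)$, and let $Y_e$ be its dual. They satisfy

$$
Y_e'=\mu+\frac{\lambda}{\epsilon x^2}-\epsilon Y_e^2,\qquad Y_m'=\epsilon+\frac{\lambda}{\mu x^2}-\mu Y_m^2.\tag{14}
$$

With $p=\psi'/\psi$ and $q=-\chi'/\chi$, the amplitudes of the sphere truncated at $x$ are

$$
a=\frac\psi\chi\,\frac{p-Y_e}{q+Y_e},\qquad b=\frac\psi\chi\,\frac{p-Y_m}{q+Y_m}.\tag{15}
$$

We may replace a small core by host material, which belongs to every class, and shrink the core at the end. In that limit $v$ and hence $T$ converge strongly. We therefore start from $Y_e=Y_m=p$ at some $x_0>0$. By (14), both functions then remain positive and finite.

We shall use the inequalities

$$
p\ge\sqrt V\ge q\ge1.\tag{16}
$$

To prove them, note that $p'=V-p^2$, $q'=q^2-V$, and $V$ is strictly decreasing. Near $x=0$ we have $p>\sqrt V$. At a first point of equality $p-\sqrt V$ would be increasing, which is impossible. Next, $e^x\chi$ is a polynomial in $1/x$ with positive coefficients, so $q>1$ and $q\to1$ at infinity. If $q$ ever exceeded $\sqrt V$, it would increase from then on and could not tend to $1$.

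**(i) If $\epsilon\ge\mu$ throughout, then $a\ge b$.** From (14),

$$
(Y_m-Y_e)'=(\epsilon-\mu)\Big(1+\frac{\lambda}{\epsilon\mu x^2}+Y_e^2\Big)-\mu(Y_m+Y_e)(Y_m-Y_e).
$$

The source term is nonnegative, so $Y_m\ge Y_e$. The expression (15) is decreasing in $Y$.

**(ii) If $\mu\le1\le\epsilon$ throughout, then $a\ge0\ge b$.** Here

$$
(p-Y_e)'=(1-\mu)+\Big(1-\frac1\epsilon\Big)\frac{\lambda}{x^2}+(\epsilon-1)Y_e^2-(p+Y_e)(p-Y_e)
$$

has a nonnegative source term. The dual equation for $p-Y_m$ has a nonpositive one.

**(iii) If $\epsilon\mu\ge1$ throughout, then $a+b\ge0$.** The product $Z=Y_eY_m$ obeys

$$
Z'=(\epsilon Y_e+\mu Y_m)\Big(1+\frac{\lambda}{\epsilon\mu x^2}-Z\Big).
$$

Wherever $Z>p^2$, the first factor is at least $2\sqrt{\epsilon\mu Z}\ge2p$, and the second is at most $V-p^2\le0$. Hence $Z'\le2p(V-p^2)=(p^2)'$ there. Since $Z=p^2$ initially, $Z\le p^2$ everywhere. By (15), $a+b$ is a positive multiple of

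$$
2pq+(p-q)(Y_e+Y_m)-2Z\ \ge\ 2(p-\sqrt Z)(q+\sqrt Z)\ \ge\ 0,
$$

where we used $p\ge q$ and $Y_e+Y_m\ge2\sqrt Z$.

**(iv) If $\epsilon\le1$ and $\mu\le1$ throughout, then $a+b\le0$.** Differentiating (15) gives

$$
a'=(\epsilon-1)(\psi'+a\chi')^2+\Big[\Big(1-\frac1\epsilon\Big)\frac{\lambda}{x^2}-(\mu-1)\Big](\psi+a\chi)^2,\tag{17}
$$

together with the dual equation for $b$. At a point $a=-b=s\psi/\chi$ with $|s|\le1$, the sum of the two right-hand sides is $\psi^2$ times

$$
\frac{\lambda}{x^2}\Big[\Big(1-\frac1\epsilon\Big)(1+s)^2+\Big(1-\frac1\mu\Big)(1-s)^2\Big]+(\epsilon-1)\big[(p-sq)^2-(1-s)^2\big]+(\mu-1)\big[(p+sq)^2-(1+s)^2\big].
$$

This is nonpositive, because (16) gives $p\mp sq\ge q(1\mp s)\ge1\mp s\ge0$.

Now suppose $a+b>0$ at some $x$. Let $a_*$ be the point of $[-\psi/\chi,\psi/\chi]$ nearest to $(a-b)/2$. By (15) we have $a,b>-\psi/\chi$, so $|a-a_*|$ and $|b+a_*|$ are at most $a+b$. The right-hand side of (17) is locally Lipschitz in the amplitude. Comparison with the point $(a_*,-a_*)$ therefore gives $(a+b)'\le\text{const}\cdot(a+b)$ wherever $a+b>0$. Since $a+b=0$ initially, Gronwall's inequality rules this out.

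Statements (i)–(iv) and their duals establish the last column of Table I.

### B. Attraction between spheres that are alike

Call a polynomial *positive* if all its Taylor coefficients at $t=1$ are nonnegative. Sums, products and derivatives of positive polynomials are positive. The polynomials $P_l$, $t^2-1$ and $|m|t+\sigma m$ are positive. By (8), so is every $g^{m\sigma}_{ll'}$; for $m=0$ it equals $(t^2-1)P_l'P_{l'}'$.

For $m\ge0$, the difference $Q_l^{m+}-Q_l^{m-}=2mD_l$ is positive. Hence $g^{m+}_{ll'}-g^{m-}_{ll'}$ is positive too. For any polynomial $g$,

$$
\int_1^\infty dt\,e^{-yt}g(t)=e^{-y}\sum_{k\ge0}\frac{g_k}{y^{k+1}},\qquad g_k=g^{(k)}(1).\tag{18}
$$

We can now remove all negative signs from (11). Put $\Sigma=\mathrm{diag}(1,-1)$ in helicity space, and note that $\Sigma$ commutes with $U^m$.

- In class III, all entries of $\tau^A$ and $\tau^B$ are already nonnegative.
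- In classes IV, V and VI, replace both matrices by $-\Sigma\tau\Sigma$, $-\tau$ and $\Sigma\tau\Sigma$ respectively. The traces are unchanged and the entries become nonnegative.
- In classes I and II, use the basis $(1,\pm1)/\sqrt2$. Then $\tau=\mathrm{diag}(a_l,-b_l)$ is nonnegative, after a common change of sign in class II. The entries of $U^m$ become $(U^{m+}\pm U^{m-})/2$, which for $m\ge0$ come from positive polynomials.

In each case every term of (11) is nonnegative before the $t$ integrations. Tonelli's theorem justifies the interchange made earlier, and (18) gives

$$
\mathrm{Tr}\,K^\nu=e^{-2\nu\kappa R}\sum_{k\ge2\nu}\frac{c_{\nu k}}{R^k},\qquad c_{\nu k}\ge0,\tag{19}
$$

with coefficients independent of $R$.

It remains to show that the sum over round trips converges all the way to contact. Let $\rho$ be the spectral radius of $K$, and suppose $\rho>0$. The series

$$
-\ln\det(1-\zeta K)=\sum_{\nu\ge1}\frac{\zeta^\nu}{\nu}\,\mathrm{Tr}\,K^\nu
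$$

has radius of convergence $1/\rho$ and nonnegative coefficients. Pringsheim's theorem [14] states that such a series is singular at the positive real point of its circle of convergence. The determinant is entire, so it must vanish at $\zeta=1/\rho$. Thus $\rho$ is an eigenvalue of $K$, and Section II A gives $\rho\ne1$.

The spectral radius of a compact operator is continuous in norm. So $\rho$ is continuous in $R$, and it tends to zero at infinity. It follows that $\rho<1$ for every $R>r_A+r_B$, and we obtain the exact, convergent representation

$$
\boxed{\;f=\sum_{\nu\ge1}\frac{e^{-2\nu\kappa R}}{\nu}\sum_{k\ge2\nu}\frac{c_{\nu k}}{R^k},\qquad c_{\nu k}\ge0.\;}\tag{20}
$$

The dipole term $f_d$ consists of some of the nonnegative terms of (11). Therefore $f-f_d$ also has the form (20).

Each function $e^{-2\nu\kappa R}R^{-k}$ is completely monotone, meaning that its $j$th derivative has the sign $(-1)^j$. This property is preserved by convergent sums, integrals and pointwise limits. Integrating or summing over frequency proves (2).

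The same argument shows that every truncation in $l$ and $\nu$ gives a lower bound on the force, and that these bounds increase to the exact value.

### C. Power-law bounds

To prove (3), differentiate (18). For a positive polynomial $g$, the integral is nonincreasing after multiplication by $y^2$ if $g_1\ge g_0$. It is nonincreasing after multiplication by $y^3$ if $g_1\ge2g_0$ and $g_2\ge g_1$.

For $m\ge0$, the polynomial $g^{m\sigma}_{ll'}$ vanishes at $t=1$ to order $|m-\sigma|$. There are three cases.

1. If the order is at least two, then $g_0=g_1=0$ and both conditions hold.
2. If the order is one, then $g=(t^2-1)h$ with $h$ positive. Thus $g_0=0$, $g_1=2h_0$ and $g_2=2h_0+4h_1$, and both conditions hold.
3. If the order is zero, then $m=\sigma=1$ and $Q_l=(t+1)[P_l'+(t-1)P_l'']$. Thus $g=(t+1)^2h$ with $h$ positive, and
$$
g_0=4h_0,\qquad g_1=4h_0+4h_1,\qquad g_2=2h_0+8h_1+4h_2,\qquad\frac{h_1}{h_0}=\frac{(l-1)(l+2)+(l'-1)(l'+2)}{2}.
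$$
The first condition always holds. The second holds unless $l=l'=1$.

The combinations $g^{m+}\pm g^{m-}$ used in classes I and II also satisfy the first condition. For $m\ge1$ they have the same $g_0,g_1$ as $g^{m+}$, and for $m=0$ they equal $2g^{0+}$ or $0$.

Every term of (11) contains at least two factors of $U$. Hence $R^4f$ is nonincreasing in all six classes.

In classes III–VI we can say more. Terms with $\nu\ge2$ contain at least four factors of $U$, so they remain nonincreasing after multiplication by $R^8$. Terms with $\nu=1$ and $(l,l')\ne(1,1)$ remain nonincreasing after multiplication by $R^6$. So does the dipole term (13), because both of its coefficients are nonnegative and

$$
(e^{-z}F_1)'=-z^4e^{-z},\qquad(e^{-z}F_2)'=-8z(z+1)e^{-z}.
$$

Hence $R^6f$ is nonincreasing, which completes the proof of (3).

Neither exponent can be raised. Small spheres in the nonretarded regime approach London's $R^{-6}$ law. An electric and a diamagnetic particle, both in class I, approach the $R^{-4}$ law of the mixed term in (1).

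### D. Spheres with opposite impedance contrasts

For a homogeneous sphere with $n=\sqrt{\epsilon\mu}$, the regular solutions of (14) are $Y_e=(n/\epsilon)\,p(nx)$ and $Y_m=(n/\mu)\,p(nx)$. Thus $a_l-b_l$ has strictly the sign of $\epsilon-\mu$ for every $l$.

Let $R\to\infty$ at fixed $u$, with no assumption about classes. The two plane-wave integrals in $\mathrm{Tr}\,K$ then concentrate at $t=t'=1$. Only $\sigma m=1$ contributes there, with $C_{l1}^2\,Q_l^{1+}(1)^2=2l+1$. Higher round trips are $O(e^{-4y})$, so

$$
\lim_{R\to\infty}y^2e^{2y}f=\frac12\prod_{j=A,B}\ \sum_{l\ge1}(2l+1)(a_l^j-b_l^j).\tag{21}
$$

If $(\epsilon_A-\mu_A)(\epsilon_B-\mu_B)<0$, then $f$ tends to zero through negative values. This frequency therefore contributes repulsion at arbitrarily large distances.

Conversely, suppose the product is nonnegative and both spheres have $\epsilon\mu\ge1$. Then they share class III or class IV. We conclude that *for homogeneous spheres with $\epsilon\mu\ge1$, a frequency $u>0$ contributes no repulsion at any separation if and only if*

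$$
(\epsilon_A-\mu_A)(\epsilon_B-\mu_B)\ge0.\tag{22}
$$

In other words, the two impedances must lie on the same side of the impedance of the host.

## IV. DISCUSSION

As an example, take two spheres in vacuum with

$$
\epsilon=1+\frac{C_e}{1+\gamma_eu+u^2/\omega_e^2},\qquad\mu=1+\frac{C_m}{1+\gamma_mu+u^2/\omega_m^2}.
$$

Assume $0\le C_m\le C_e$, $\gamma_m\ge\gamma_e\ge0$ and $\omega_m\le\omega_e$. The parameters may differ between the spheres and vary with radius. Both spheres are then in class III, and they attract at all distances however strong their magnetic response. By (3), the ratio of the exact energy to the London form $-R^{-6}$ never increases with distance. The dipole version of this ratio was plotted for a two-level model in [3].

Class III also covers a slightly diamagnetic dielectric or metal facing a paramagnetic dielectric, provided $\epsilon\ge\max(\mu,1/\mu)$ in both. Two empty cavities of any radii in a host with $\epsilon_H\ge\mu_H\ge1$ belong to class V, and they attract as well.

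For classes I and II, attraction itself follows from [8], and what is added here is (2), (3) and (20). For the four orderings outside those classes, we know of no earlier proof of attraction between unequal spheres. Zhu [15] recently proved monotonicity of $R^3W$ for two retarded electric dipoles, allowing anisotropy. For isotropic particles with no applied field, (3) raises the power and includes all electric and magnetic multipoles. The role of the impedance for strongly responding plates was noted in [9]. The vanishing of (21) at $\epsilon=\mu$ is the imaginary-frequency form of the absence of backscattering found by Kerker, Wang and Giles [16].

Only imaginary-frequency responses enter the proof. Absorption, or a negative index over some range of real frequencies, therefore needs no separate treatment. This agrees with the conclusion reached for dipoles in [3].

Isotropy, on the other hand, is essential. Consider two distant thin rods, perpendicular to each other and to the line joining them, with negligible transverse polarizabilities. Let one have $\epsilon\gg1=\mu$ and the other $\epsilon=\mu\gg1$. Both materials are in class III. Yet by (4) the electric dipoles do not couple to each other, and only the repulsive mixed term remains.

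The result has three limitations. First, being alike at every frequency is sufficient for net attraction but not necessary, since (22) concerns a single frequency. Second, we make no general claim of repulsion for spheres in different classes. Third, the host is treated as a continuum. A local-field model such as that of [5] can be represented by a layered sphere, but it is covered only if its amplitudes satisfy the last column of Table I. That column is the only use made of the class conditions in Sections III B and III C.
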